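\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Schub}{{\mathfrak S}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\euler}{{\mathcal E}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A short proof of the component formula]
{A short proof of the component formula \\ for quiver orbits of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the formula of Buch and Rim\'anyi for the
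  equivariant class of a type $A$ quiver orbit closure in arbitrary
  orientation.  The main step is to show, by repeated division by
  linear forms, that every polynomial of degree $d$ is determined by
  its specializations at the lace diagrams of length at most $d$.  The
  geometric part of the proof then reduces to computing the tangent
  space of an orbit.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver of type $A$, with vertices $0,1,\dots,n$ and
arrows $1,\dots,n$.  The arrow $a$ joins the vertices $a-1$ and $a$,
and may point either way.  We write $t(a)$ for its tail, $h(a)$ for
its head, and $\delta(a) = h(a)-t(a) = \pm 1$ for its direction.
Given vector spaces $E_i = \C^{e_i}$ for $0 \leq i \leq n$, the group
$G = \prod_i \GL(E_i)$ acts by change of basis on the space of
representations
\[ V = \bigoplus_{a=1}^n \Hom(E_{t(a)},E_{h(a)}) \,. \]
Buch and Rim\'anyi \cite[Thm.~1]{BR} proved that the equivariant class
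of the closure of an orbit $\mu \subset V$ is a sum of products of
double Schubert polynomials, with one term for each minimal lace
diagram of $\mu$.  The purpose of this paper is to give a simpler
proof of this {\em component formula}.

When all arrows point the same way, the classes of orbit closures were
first computed by Buch and Fulton \cite{BF}.  In that case the
component formula is due to Knutson, Miller, and Shimozono \cite{KMS},
with other proofs in \cite{BFR, Buch, Yong}.  For arbitrary
orientations, Kinser, Knutson, and Rajchgot \cite{KKR} have extended
the formula to $K$-theory by a Gr\"obner degeneration, Lindberg and
Rajchgot \cite{LR} have derived it and its extension from a ratio
formula by using pipe dreams, and Elkin \cite{Elkin} has given an
analogue for Chern--Schwartz--MacPherson classes.  These three works
rely on a Zelevinsky map, which identifies orbit closures with
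Kazhdan--Lusztig varieties.

The most direct proof known to us, and the closest to ours, is the
original one in \cite{BR}.  It checks one equation for each orbit of
codimension at most $\codim \mu$, and then applies a theorem of
Feh\'er and Rim\'anyi \cite{FRcalc} stating that these equations have
a unique solution in $H^*_G(V)$.  Before the equations can be checked,
one must show that the proposed sum is symmetric, construct a minimal
lace diagram for every orbit, and find the Euler classes of the orbits
from their description by stabilizers and extension modules in
\cite{FRquiver}.

We keep the idea of comparing specializations, but we use one equation
for each {\em lace diagram\/} instead of one for each orbit.  The
larger system determines its solution among all polynomials, symmetric
or not, and this takes only one paragraph of algebra to prove
(Lemma~\ref{L:interp}).  As a result, the uniqueness theorem of
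\cite{FRcalc}, the proof of symmetry, and the construction of minimal
diagrams all become unnecessary.  The codimension of an orbit, the
lower bound on the lengths of its diagrams, and its Euler class come
from a single computation with matrix units (Lemma~\ref{L:normal}).
Apart from the facts needed to state the formula, we assume only basic
properties of orbits of algebraic groups and the rule for restricting
an equivariant class to a fixed point.

Section~\ref{S:formula} contains the definitions and the statement of
the formula.  The proof is given in Section~\ref{S:proof}.

\section{The component formula}
\label{S:formula}

\subsection{Lace diagrams}

Draw the standard basis of $E_i$ from top to bottom as a column of
$e_i$ dots, called column $i$.  Whenever an arrow $a$ is under
discussion, we number the dots of columns $t(a)$ and $h(a)$ {\em from
the top if $\delta(a)=1$, and from the bottom if $\delta(a)=-1$}.

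A {\em cell\/} is a triple $c = (a,k,l)$, where $a$ is an arrow,
$1 \leq k \leq e_{h(a)}$, and $1 \leq l \leq e_{t(a)}$.  We picture it
as a line segment between dot $l$ of column $t(a)$ and dot $k$ of
column $h(a)$, and we let $v_c \in \Hom(E_{t(a)},E_{h(a)})$ be the
matrix unit that sends the first of these dots to the second.  The
vectors $v_c$ form a basis of $V$.  We say that $(a,k,l)$ {\em
blocks\/} the cells $(a,k,l')$ with $l'>l$ and the cells $(a,k',l)$
with $k'>k$.

A {\em lace diagram\/} is a set $\bw$ of cells, none of which blocks
another.  In other words, each dot meets at most one segment of $\bw$
on each side.  The connected components of the picture, including
isolated dots, are the {\em strands\/} of $\bw$.  The diagram {\em
represents\/} the orbit of the point
$p_\bw = \sum_{c \in \bw} v_c \in V$.  Every orbit is represented by
a lace diagram, and the number $s_{ij}$ of strands that occupy exactly
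the columns $i,\dots,j$ depends only on the orbit \cite{AD}.  Hence so
does the number $r_{ij}$ of strands that meet both column $i$ and
column $j$.

As in \cite{KMS, BR}, we encode $\bw$ by permutations $w_1,\dots,w_n$,
where $w_a \in S_m$ for $m = e_{h(a)} + e_{t(a)}$.  Put $w_a(k) = l$
if $(a,k,l) \in \bw$, send the remaining integers $k \leq e_{h(a)}$ in
increasing order to $e_{t(a)}+1, e_{t(a)}+2, \dots$, and let $w_a$ be
increasing on the integers $k > e_{h(a)}$.  Then $w_a^{-1}$ is
increasing on the integers $l > e_{t(a)}$.  This is the usual
completion of a partial permutation to a permutation of minimal
length.

\subsection{Minimal lace diagrams}

The {\em length\/} of $\bw$ is $\ell(\bw) = \sum_a \ell(w_a)$.  Call a
cell a {\em crossing\/} of $\bw$ if it neither belongs to $\bw$ nor is
blocked by a cell of $\bw$.  Recall that the length of a permutation
$w$ is the size of its Rothe diagram
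\[ D(w) = \{ (k,l) : l < w(k) \text{ and } k < w^{-1}(l) \} \,. \]
The monotonicity of $w_a$ and $w_a^{-1}$ forces $k \leq e_{h(a)}$ and
$l \leq e_{t(a)}$ for all $(k,l) \in D(w_a)$.  In this range, the two
inequalities defining $D(w_a)$ say exactly that $(a,k,l)$ is a
crossing.  Thus $\ell(\bw)$ is the number of crossings of $\bw$.

Following \cite{BR}, a lace diagram representing the orbit $\mu$ is
called {\em minimal\/} if its length is
\begin{equation} \label{E:d}
  d(\mu) = \sum_{\substack{i<j \\ \delta(i+1)=\delta(j)}}
  (r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij}) \ +
  \sum_{\substack{i<j \\ \delta(i+1)\neq\delta(j)}}
  r_{ij}\, s_{i+1,j-1} \,.
\end{equation}

\subsection{Schubert polynomials}

The double Schubert polynomials $\Schub_u(x;y)$ of Lascoux and
Sch\"utzenberger \cite{LS, Mac} are defined for $u \in S_m$ by
descending induction on the length.  The longest permutation has the
polynomial $\prod_{k+l \leq m}(x_k-y_l)$.  If $u(i) < u(i+1)$ and
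$\tau$ is the transposition $(i,i+1)$, then
\[ \Schub_u(x;y) =
   \frac{\Schub_{u\tau}(x_\tau;y) - \Schub_{u\tau}(x;y)}{x_{i+1}-x_i} \,,
\]
where we write $x_w = (x_{w(1)},\dots,x_{w(m)})$.  The polynomial
$\Schub_u$ is homogeneous of degree $\ell(u)$ and does not change when
$m$ is increased.  If $u$ is increasing on the integers greater than
$p$, and $u^{-1}$ on the integers greater than $q$, then $\Schub_u$
involves only $x_1,\dots,x_p$ and $y_1,\dots,y_q$.

It is well known that for $u, w \in S_m$ with $\ell(w) \leq \ell(u)$
we have
\begin{equation} \label{E:spec}
  \Schub_u(y_w;y) = \begin{cases}
  \prod_{(k,l) \in D(w)} (y_{w(k)} - y_l) & \text{if $w = u$,} \\
  0 & \text{if $w \neq u$.} \end{cases}
\end{equation}
We recall the argument from \cite[\S 3]{BFR}.  For the longest
permutation $u$, the claim can be read from the defining product.
Otherwise substitute $x = y_w$ in the recursion.  By induction, the
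second term of the numerator vanishes, and so does the first unless
$w = u$.  If $w = u$, then the denominator cancels the factor of the
one extra inversion of $u\tau$.

\subsection{Statement of the formula}

Let $T \subset G$ be the diagonal torus, and let
$x^i = (x^i_1,\dots,x^i_{e_i})$ be its weights on the dots of column
$i$, listed from top to bottom.  Write $\wt x^i$ for the reversed
list.  The ring $R = H^*_T(V)$ is the polynomial ring over $\Z$ in all
these variables, and it contains $H^*_G(V)$ as the polynomials that
are symmetric in each list $x^i$.  For a lace diagram $\bw$ we put
\[ \Schub(\bw) \ =
   \prod_{a:\,\delta(a)=1} \Schub_{w_a}(x^a;x^{a-1})
   \prod_{a:\,\delta(a)=-1} \Schub_{w_a}(\wt x^{a-1};\wt x^a) \ \in R \,.
\]

\begin{thm}[Buch and Rim\'anyi] \label{T:comp}
  For every $G$-orbit $\mu \subset V$, the class
  $[\ov\mu] \in H^*_G(V)$ is equal to $Q_\mu = \sum_\bu \Schub(\bu)$,
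  where $\bu$ runs over the minimal lace diagrams representing $\mu$.
\end{thm}

\section{Proof of the main theorem}
\label{S:proof}

\subsection{Interpolation on lace diagrams}

For a cell $c = (a,k,l)$, let $\chi_c \in R$ be the weight of $v_c$.
This is the variable of its dot in column $h(a)$ minus the variable of
its dot in column $t(a)$.  Each lace diagram $\bw$ defines a quotient
map
\[ \phi_\bw : R \to R_\bw = R/(\chi_c : c \in \bw) \,, \]
and $R_\bw$ is a polynomial ring with one variable for each strand.
Let $\euler(\bw) \in R_\bw$ be the product of the linear forms
$\phi_\bw(\chi_c)$ over all crossings $c$ of $\bw$.  The two dots of a
crossing lie in adjacent columns and are not joined, so they belong to
different strands.  Therefore $\euler(\bw)$ is a non-zero polynomial
of degree $\ell(\bw)$.

The following lemma takes the place of the uniqueness theorem of
\cite{FRcalc}.  For a single arrow, it should be compared with the
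characterization of Schubert polynomials by interpolation in
\cite{FRschub}.

\begin{lemma} \label{L:interp}
  For every non-zero $f \in R$ there is a lace diagram $\bw$ such that
  $\ell(\bw) \leq \deg f$ and $\phi_\bw(f) \neq 0$.
\end{lemma}
\begin{proof}
  We build $\bw$ together with a non-zero element $g \in R_\bw$,
  starting from $\bw = \emptyset$ and $g = f$.  Visit the cells in
  lexicographic order, skipping those that are blocked by a cell
  already in $\bw$.  At any other cell $c$, proceed as follows.
  \begin{enumerate}
  \item If $\phi_\bw(\chi_c)$ divides $g$, then mark $c$ and replace
    $g$ with the quotient.
  \item If not, then replace $g$ with its image in
    $R_\bw/(\phi_\bw(\chi_c)) = R_{\bw \cup \{c\}}$ and add $c$ to
    $\bw$.
  \end{enumerate}
  In both cases $g$ stays non-zero, and $\phi_\bw(f)$ stays equal to
  $g$ times the product of the forms $\phi_\bw(\chi_c)$ over the
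  marked cells.  A cell can only block cells that come after it.
  Hence $\bw$ is a lace diagram at every stage, and at the end the
  marked cells are exactly its crossings.  We obtain
  $\phi_\bw(f) = g\, \euler(\bw) \neq 0$, and comparing degrees gives
  $\ell(\bw) \leq \deg f$.
\end{proof}

\subsection{The normal space of an orbit}

Let $\bw$ be any lace diagram representing $\mu$, and write
$p_\bw = (p_1,\dots,p_n)$.  The tangent space of $\mu$ at $p_\bw$ is
the image of the derivative of the action,
\[ \rho : \g = \bigoplus_i \End(E_i) \to V \,, \qquad
   \rho(\xi) = (\xi_{h(a)}\, p_a - p_a\, \xi_{t(a)})_{a} \,.
\]
This is the map used by Ringel \cite{Ringel} to compute $\Ext^1$, and
the next lemma is a combined form of Lemmas~1 and~3 of \cite{BR}.  We
prove it directly.

\begin{lemma} \label{L:normal}
  There are $d(\mu)$ crossings $c$ of $\bw$ whose vectors $v_c$ give a
  basis of the normal space $V/\rho(\g)$.
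\end{lemma}
\begin{proof}
  Fix an ordered pair $(A,B)$ of strands, possibly equal.  Call a
  column {\em shared\/} if it meets both.  For each shared column $k$,
  let $z_k \in \End(E_k)$ be the matrix unit sending the dot of $A$ to
  the dot of $B$.  Let $I$ be the set of arrows $a$ such that $A$
  meets column $t(a)$ and $B$ meets column $h(a)$.  For $a \in I$, let
  $c(a)$ be the cell formed by these two dots and put
  $v_a = v_{c(a)}$.  Put $v_a = 0$ for all other integers $a$.  Since
  the maps $p_a$ move dots along their strands, we have
  \begin{equation} \label{E:rel}
    \rho(z_k) = \pm\, v_k \pm v_{k+1} \,.
  \end{equation}
  Each matrix unit of $\g$ or $V$ belongs to exactly one pair $(A,B)$.
  So $V/\rho(\g)$ is a direct sum of spaces $N_{AB}$, where $N_{AB}$
  is the span of the vectors $v_a$ modulo the vectors (\ref{E:rel}).

  Since strands occupy intervals of columns, $I$ is either empty or an
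  interval $\{i+1,\dots,j\}$, and in the second case the columns
  $i+1,\dots,j-1$ are shared.  These columns give the relations
  $v_{i+1} = \pm v_{i+2} = \dots = \pm v_j$.  The only other relations
  are $v_{i+1} = 0$ if column $i$ is shared, and $v_j = 0$ if column
  $j$ is shared.  Hence $N_{AB} \neq 0$ if and only if
  $I \neq \emptyset$ and neither column $i$ nor column $j$ is shared.
  In that case any one vector $v_a$ with $a \in I$ is a basis of
  $N_{AB}$.

  We count these pairs for fixed $i<j$.  If $\delta(i+1) = \delta(j)$,
  then the condition is that one strand meets column $i$ and ends in
  column $j-1$, while the other starts in column $i+1$ and meets
  column $j$.  If $\delta(i+1) \neq \delta(j)$, then it is that one
  strand meets both column $i$ and column $j$, while the other
  occupies exactly the columns $i+1,\dots,j-1$.  In both cases
  $\delta(i+1)$ determines which strand is $A$.  The number of pairs
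  is therefore the term of (\ref{E:d}) indexed by $(i,j)$, and
  $\dim V/\rho(\g) = d(\mu)$.

  It remains to show that if $N_{AB} \neq 0$, then some $c(a)$ is a
  crossing.  Column $i$ meets only one of the two strands, so
  $A \neq B$ and $c(a) \notin \bw$.  The cell $c(a)$ is blocked by a
  cell of $\bw$ exactly when column $t(a)$ is shared with $B$ numbered
  before $A$, or column $h(a)$ is shared with $A$ numbered before $B$.
  For either direction of $a$, this means that
  \[ \text{$A$ lies below $B$ in column $a-1$, \ or \
     $A$ lies above $B$ in column $a$,} \]
  where neither statement holds in a column that is not shared.
  Choose the smallest $a \in I$ such that $A$ does not lie above $B$
  in column $a$; it exists because column $j$ is not shared.  Then
  either $a-1 = i$, or $A$ lies above $B$ in column $a-1$.  So $c(a)$
  is a crossing.
\end{proof}

We use the following standard consequence of the self-intersection
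formula (see \cite{AF}).  Let a torus act linearly on $V$, preserving
a closed subvariety $X$ and fixing a point $p$.  Then the restriction
of the equivariant class $[X]$ to $p$ is zero if $p \notin X$, and it
is the product of the weights on the normal space to $X$ at $p$ if $p$
is a non-singular point of $X$.

\begin{cor} \label{C:orbit}
  Every orbit $\mu$ has codimension $d(\mu)$.  For every lace diagram
  $\bw$ with $\ell(\bw) \leq d(\mu)$ we have
  \[ \phi_\bw([\ov\mu]) = \begin{cases}
     \euler(\bw) & \text{if $\bw$ is a minimal lace diagram for $\mu$,}\\
     0 & \text{otherwise.} \end{cases}
  \]
\end{cor}
\begin{proof}
  The first claim is immediate from Lemma~\ref{L:normal}.  The
  elements of $T$ that act by a single scalar on the dots of each
  strand of $\bw$ form a torus $T_\bw$ that fixes $p_\bw$, and
  $\phi_\bw$ is the restriction map
  $H^*_T(V) \to H^*_{T_\bw}(p_\bw) = R_\bw$.  If $\eta$ is the orbit
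  of $p_\bw$, then Lemma~\ref{L:normal} gives
  \[ \codim \eta \leq \ell(\bw) \leq \codim \mu \,. \]
  The orbits in $\ov\mu \setminus \mu$ have smaller dimension than
  $\mu$.  So if $\eta \neq \mu$, then $p_\bw \notin \ov\mu$ and
  $\phi_\bw([\ov\mu]) = 0$.  If $\eta = \mu$, then $\bw$ is minimal,
  $p_\bw$ is a non-singular point of $\ov\mu$, and the basis of
  Lemma~\ref{L:normal} uses all crossings of $\bw$.  The product of
  the weights of this basis is $\euler(\bw)$.
\end{proof}

\subsection{Proof of the formula}

What is left is to specialize $Q_\mu$, and this is done as in
\cite{BFR, BR}.

\begin{proof}[Proof of Theorem~\ref{T:comp}]
  Let $\bu$ be a minimal lace diagram for $\mu$, and let $\bw$ be any
  lace diagram with $\ell(\bw) \leq d(\mu) = \ell(\bu)$.  Given an
  arrow $a$, choose $b_1,\dots,b_m \in R_\bw$ such that $b_l$ is the
  variable of the strand through dot $l$ of column $t(a)$ for
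  $l \leq e_{t(a)}$, and $b_{w_a(k)}$ is the variable of the strand
  through dot $k$ of column $h(a)$ for $k \leq e_{h(a)}$.  These
  requirements are compatible, since in this range $w_a(k) = l$ means
  that the two dots are joined.  Then $\phi_\bw$ sends the factor of
  $\Schub(\bu)$ indexed by $a$ to $\Schub_{u_a}(b_{w_a};b)$.

  If $\bu \neq \bw$, then some arrow $a$ satisfies $u_a \neq w_a$ and
  $\ell(w_a) \leq \ell(u_a)$, so $\phi_\bw(\Schub(\bu)) = 0$ by
  (\ref{E:spec}).  If $\bu = \bw$, then (\ref{E:spec}) gives
  $\phi_\bw(\Schub(\bu)) = \euler(\bw)$, because
  $b_{w_a(k)} - b_l = \phi_\bw(\chi_c)$ for $c = (a,k,l)$.  Summing
  over $\bu$ and comparing with Corollary~\ref{C:orbit}, we find that
  \[ \phi_\bw([\ov\mu] - Q_\mu) = 0 \quad
     \text{whenever $\ell(\bw) \leq d(\mu)$.} \]
  Both $[\ov\mu]$ and $Q_\mu$ are homogeneous of degree $d(\mu)$, so
  they are equal by Lemma~\ref{L:interp}.
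\end{proof}

\begin{remark}
  The symmetry of $Q_\mu$ and the existence of minimal lace diagrams
  were not used, and both follow from the theorem.  For the second,
  notice that $T$ has a one-parameter subgroup acting on $V$ by scalar
  multiplication.  The restriction of $[\ov\mu]$ to this subgroup
  records the degree of the cone $\ov\mu$, so $Q_\mu \neq 0$.  By
  Lemma~\ref{L:normal}, the minimal diagrams for $\mu$ are therefore
  the shortest diagrams representing $\mu$, which is the definition
  used in \cite{KKR, LR}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
S.~Abeasis and A.~Del~Fra, \emph{Degenerations for the representations
of a quiver of type $A_m$}, J. Algebra \textbf{93} (1985), 376--412.

\bibitem{AF}
D.~Anderson and W.~Fulton, \emph{Equivariant cohomology in algebraic
geometry}, Cambridge Studies in Advanced Mathematics, vol.~210,
Cambridge University Press, 2024.

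\bibitem{Buch}
A.~S. Buch, \emph{Alternating signs of quiver coefficients}, J. Amer.
Math. Soc. \textbf{18} (2005), 217--237.

\bibitem{BFR}
A.~S. Buch, L.~M. Feh\'er, and R.~Rim\'anyi, \emph{Positivity of quiver
coefficients through Thom polynomials}, Adv. Math. \textbf{197} (2005),
306--320.

\bibitem{BF}
A.~S. Buch and W.~Fulton, \emph{Chern class formulas for quiver
varieties}, Invent. Math. \textbf{135} (1999), 665--687.

\bibitem{BR}
A.~S. Buch and R.~Rim\'anyi, \emph{A formula for non-equioriented quiver
orbits of type $A$}, J. Algebraic Geom. \textbf{16} (2007), 531--546;
arXiv:math/0412073.

\bibitem{Elkin}
M.~Elkin, \emph{Four formulas for CSM classes of open quiver loci in
arbitrary orientation}, preprint, 2026, arXiv:2612.03952.

\bibitem{FRquiver}
L.~M. Feh\'er and R.~Rim\'anyi, \emph{Classes of degeneracy loci for
quivers: the Thom polynomial point of view}, Duke Math. J. \textbf{114}
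(2002), 193--213.

\bibitem{FRschub}
L.~M. Feh\'er and R.~Rim\'anyi, \emph{Schur and Schubert polynomials as
Thom polynomials---cohomology of moduli spaces}, Cent. Eur. J. Math.
\textbf{1} (2003), 418--434.

\bibitem{FRcalc}
L.~M. Feh\'er and R.~Rim\'anyi, \emph{Calculation of Thom polynomials
and other cohomological obstructions for group actions}, Real and
complex singularities, Contemp. Math., vol.~354, Amer. Math. Soc., 2004,
pp.~69--93.

\bibitem{KKR}
R.~Kinser, A.~Knutson, and J.~Rajchgot, \emph{Three combinatorial
formulas for type $A$ quiver polynomials and $K$-polynomials}, Duke
Math. J. \textbf{168} (2019), 505--551.

\bibitem{KMS}
A.~Knutson, E.~Miller, and M.~Shimozono, \emph{Four positive formulae
for type $A$ quiver polynomials}, Invent. Math. \textbf{166} (2006),
229--325.

\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de Schubert},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 447--450.

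\bibitem{LR}
A.~Lindberg and J.~Rajchgot, \emph{Combinatorial proofs of the type $A$
quiver component formulas}, preprint, 2025, arXiv:2503.09888.

\bibitem{Mac}
I.~G. Macdonald, \emph{Notes on Schubert polynomials}, Publications du
LaCIM, vol.~6, Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{Ringel}
C.~M. Ringel, \emph{Representations of $K$-species and bimodules},
J. Algebra \textbf{41} (1976), 269--302.

\bibitem{Yong}
A.~Yong, \emph{On combinatorics of quiver component formulas},
J. Algebraic Combin. \textbf{21} (2005), 351--371.

\end{thebibliography}

\end{document}
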